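\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\C{{\cal C}}
\def\R{{\mathbb R}}
\def\d{{\rm d}}
\def\1{{\bf 1}}
\allowdisplaybreaks

\title{A two-sided Weyl law for symmetric Dirichlet forms,
and eigenvalues of non-local forms with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\E,\F)$ be an arbitrary symmetric Dirichlet form with min-max values $\lambda_k$. Let $\Lambda_k$ be the lowest level at which the state space contains $k$ disjoint sets whose first Dirichlet eigenvalues lie below that level. We prove that, with an absolute constant $c>0$,
$$c\inf_{l\ge ck}\frac{\Lambda_l}{\log(2+l/k)}\le\lambda_k\le 2\Lambda_k ,$$
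and that the logarithm is optimal. We also show that the two sequences give equivalent Schatten norms of the resolvent, and that their counting functions are comparable as soon as one of them is doubling. Nothing is assumed about the geometry of the space, the jumping kernel or the existence of a heat kernel. In particular, for $\alpha$-stable-like forms on $\R^d$ with unbounded coefficients, we bound the number of eigenvalues by the phase space volume. If the coefficient of the small jumps grows like $|x|^p$ with $p>2$, then $\lambda_k\asymp k^{\alpha/d}$. The proof starts by identifying the best rate function in the essential super Poincar\'e inequality with a packing number.
\end{abstract}

\section{Introduction}

A basic problem about a self-adjoint operator $H\ge0$ that generates a Markovian semigroup $P_t=e^{-tH}$ is to read off its spectrum from its quadratic form. One asks first whether $P_t$ is compact, so that the spectrum consists of eigenvalues tending to infinity, and then how fast these eigenvalues grow.

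Much is known for second order operators. If $H=-{\rm div}(a\nabla)$ on $\R^d$ with $a(x)\asymp(1+|x|)^p$, then $P_t$ is compact exactly when $p>2$ (Davies \cite{D85}). For arbitrary coefficients, the bottom of the spectrum is described by the capacity criterion of Maz'ya \cite{Maz}, which extends to Dirichlet forms \cite{FU03}. For higher eigenvalues, the guiding principle is that the number of eigenvalues below $\lambda$ should be comparable to the number of disjoint boxes each of which carries a function of energy below $\lambda$; see \cite{F83,GNY04}. Disjoint boxes always give a lower bound. The matching upper bound is usually proved by covering the space with boxes on which a Poincar\'e inequality holds, and so it depends on the geometry.

For non-local forms there may be no such geometry. Shiozawa and Wang \cite{SW} studied
\begin{equation}\label{e:form}
\E(f,f)=\iint_{\R^d\times\R^d}(f(x)-f(y))^2\frac{W(x,y)}{|x-y|^{d+\alpha}}\,\d x\,\d y,\qquad \alpha\in(0,2),
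\end{equation}
as well as forms with degenerate or singular kernels. For
\begin{equation}\label{e:model}
W(x,y)=\begin{cases}(1+|x|)^p+(1+|y|)^p,&|x-y|<1,\\ (1+|x|)^q+(1+|y|)^q,&|x-y|\ge1,\end{cases}
\qquad p\ge0,\ 0\le q<\alpha,
\end{equation}
they showed that $P_t$ is compact if and only if $p>2$. Bounds for the essential spectrum of general regular forms were later given in \cite{S25}. The tool in \cite{SW} is the essential super Poincar\'e inequality of F.-Y.~Wang \cite{W02,W05},
\begin{equation}\label{e:sp}
\int f^2\,\d m\le r\,\E(f,f)+\beta(r)\Big(\int|f|\psi\,\d m\Big)^2,\qquad r>0,
\end{equation}
where $m$ is the reference measure and $0<\psi\in L^2(m)$. It yields compactness once $P_t$ is known to have a density.

The purpose of this paper is to prove the box counting principle for every symmetric Dirichlet form, with arbitrary sets in place of boxes.

Let $(X,m)$ be a $\sigma$-finite measure space and $(\E,\F)$ a symmetric Dirichlet form on the real space $L^2(X;m)$, with operator $H$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product, and $\E(f)=\E(f,f)$. With $\inf\emptyset=\infty$, set
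$$\lambda_k=\inf_{V\subset\F,\ \dim V=k}\ \sup_{f\in V,\ \|f\|=1}\E(f),\qquad N(\lambda)=\#\{k:\lambda_k<\lambda\}.$$
Thus $N(\lambda)$ is the rank of $\1_{[0,\lambda)}(H)$, and $P_t$ is compact if and only if $\lambda_k\to\infty$. For a measurable set $A$, let
$$\Lambda(A)=\inf\{\E(f): f\in\F,\ \|f\|=1,\ f=0\ \hbox{a.e.\ outside }A\}$$
be its first Dirichlet eigenvalue, and put
$$\Lambda_k=\inf_{A_1,\dots,A_k\ {\rm disjoint}}\ \max_{i\le k}\Lambda(A_i),\qquad M(\lambda)=\#\{k:\Lambda_k<\lambda\}.$$
The \emph{packing number} $M(\lambda)$ is the largest number of disjoint sets with $\Lambda(A)<\lambda$. It can also be expressed by capacities (Remark \ref{r:cap}). We call a function $F$ \emph{doubling} if there is $D\ge2$ such that $F(2\lambda)\le DF(\lambda)<\infty$ for all large $\lambda$.

\begin{thm}\label{T:main}
There are absolute constants $c,C>0$ such that the following hold for every symmetric Dirichlet form.
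\begin{itemize}
\item[{\rm(i)}] For all $k\ge1$,
$$c\inf_{l\ge ck}\frac{\Lambda_l}{\log(2+l/k)}\le\lambda_k\le2\Lambda_k .$$
\item[{\rm(ii)}] For all $\tau>0$,
$$2^{-\tau}\sum_k(1+\Lambda_k)^{-\tau}\le{\rm Tr}\,(1+H)^{-\tau}\le C^{1+\tau}\sum_k(1+\Lambda_k)^{-\tau}.$$
\item[{\rm(iii)}] If one of the functions $N$ and $M$ is doubling, then
$$N(\lambda)\asymp M(\lambda)\quad\hbox{for all large }\lambda,$$
with constants that depend only on the doubling constant.
\end{itemize}
\end{thm}

In particular, for any $\gamma>0$, we have $\lambda_k\asymp k^\gamma$ for large $k$ if and only if $\Lambda_k\asymp k^\gamma$ for large $k$.

By Theorem \ref{T:main}, an estimate for the first eigenvalue of a set gives an estimate for all eigenvalues of $H$. We apply this to \eqref{e:form}. Let $W\ge0$ be a symmetric Borel function such that $x\mapsto\int(1\wedge|x-y|^2)W(x,y)|x-y|^{-d-\alpha}\,\d y$ is locally integrable, and let $\F$ be the closure of $C_c^\infty(\R^d)$ in the norm $(\E(f)+\|f\|^2)^{1/2}$. Then $(\E,\F)$ is a Dirichlet form on $L^2(\R^d;\d x)$; see \cite[Example 1.2.4]{FOT}.

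\begin{thm}\label{T:stable}
Suppose that $W(x,y)\ge U(x)$ for $|x-y|<1$, where $U$ is a strictly positive Borel function. If $d=1$, suppose also that $U$ is a nondecreasing function of $|x|$. Then, for all $\lambda>0$,
\begin{equation}\label{e:clr}
N(\lambda)\le C(d,\alpha)\int_{\R^d}\max\Big\{\Big(\frac{\lambda}{U(x)}\Big)^{d/\alpha},\Big(\frac{\lambda}{U(x)}\Big)^{d/2}\Big\}\,\d x .
\end{equation}
For the weight \eqref{e:model} with $p>2$, we have $\lambda_k\asymp k^{\alpha/d}$ for all $k\ge1$.
\end{thm}

The integral in \eqref{e:clr} is a constant multiple of the volume of the set $\{(x,\xi):U(x)(|\xi|^2\wedge|\xi|^\alpha)<\lambda\}$. For $U=(1+|x|)^p$ it is finite exactly when $p>2$, which is the threshold of \cite{SW}. For $d\ge2$, no regularity of $U$ and no pointwise growth are required.

Some comments on these results are in order.

\begin{itemize}
\item[(i)] The numbers $\Lambda_k$ appear in the theory of spectral minimal partitions \cite{HHT09} and in Miclo's work on Markov chains \cite{Mi08}. The closest earlier results are the higher order Cheeger inequalities of Lee, Oveis Gharan and Trevisan \cite{LOT14} and of Louis, Raghavendra, Tetali and Vempala \cite{LRTV12}, which were carried over to general state spaces in \cite{Mi15,W14}. For finite graphs, \cite{LOT14} bounds $\Lambda_k$ by $\lambda_{2k}$ times a power of $\log k$, and removes this factor under geometric assumptions such as an excluded minor. In general a factor that grows with $k$ cannot be avoided, so inequalities of this type do not determine the order of growth of $\lambda_k$. In Theorem \ref{T:main}(i) the loss depends only on the ratio $l/k$, and in (ii) and (iii) only constants are lost. To our knowledge, statements (ii) and (iii) and the lower bound in (i) are new even for graphs and for second order operators with measurable coefficients.

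\item[(ii)] The proof has three steps. First we show that $M$ is, up to absolute constants, the best rate function in \eqref{e:sp} when $\psi$ is allowed to depend on $r$ (Proposition \ref{p:pack}). Next we merge the weights for different $r$ into one excessive function (Lemma \ref{l:h}). At this point Nash's argument \cite{N58} gives (ii) and (iii). Trace bounds from weighted Nash inequalities are known when a suitable Lyapunov weight is given \cite{W02,BBGM12}; here the weight is constructed. Finally, the semigroup in (i) need not have a density, and we use instead a bound of optimal order for the number of large eigenvalues of a hyperbounded operator (Proposition \ref{p:count}).

\item[(iii)] By Theorem \ref{T:main}(i), $P_t$ is compact whenever $\Lambda_k/\log k\to\infty$. Example \ref{ex:lac} gives a non-local form on $\R$ with unbounded coefficients for which $\liminf\Lambda_k/\log k>0$ but $P_t$ is not compact. Hence the logarithm in (i) cannot be replaced by a function of smaller order, and a growth condition is needed in (iii).
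\end{itemize}

Section \ref{s:general} contains the lower and upper bounds for $N$ in the general setting. In Section \ref{s:proof} we deduce Theorems \ref{T:main} and \ref{T:stable}, and discuss two examples with degenerate or singular jumping kernels.

\section{General results}\label{s:general}

We will use the following standard form of the Markov property. It includes the inequality $\E(|f|)\le\E(f)$.

\begin{lem}\label{l:lip}
Let $\Phi:\R^n\to\R^{n'}$ be $L$-Lipschitz for the Euclidean norms, with $\Phi(0)=0$. If $f=(f_1,\dots,f_n)\in\F^n$, then $\Phi_i(f)\in\F$ for each $i$, and $\sum_i\E(\Phi_i(f))\le L^2\sum_i\E(f_i)$.
\end{lem}

\begin{proof}
Let $f=\sum_la_l\1_{E_l}$ be a finite sum, with $a_l\in\R^n$ and disjoint sets $E_l$ of finite measure. Put $p_{ll'}=\langle\1_{E_l},P_t\1_{E_{l'}}\rangle$. Then
$$\sum_i\langle f_i-P_tf_i,f_i\rangle=\frac12\sum_{l,l'}|a_l-a_{l'}|^2p_{ll'}+\sum_l|a_l|^2\Big(m(E_l)-\sum_{l'}p_{ll'}\Big),$$
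and all coefficients are nonnegative. So the assertion holds with $\langle f-P_tf,f\rangle$ in place of $\E(f)$, first for simple functions and then, by continuity, on $L^2$. Divide by $t$ and let $t\downarrow0$.
\end{proof}

\subsection{Lower bound for the counting function}

This direction is well known, and we include the short proof.

\begin{thm}\label{t:lower}
For all $k\ge1$ we have $\lambda_k\le2\Lambda_k$. Hence $M(\lambda)\le N(2\lambda)$.
\end{thm}

\begin{proof}
Let $\theta>\Lambda_k$. There are $f_1,\dots,f_k\in\F$ of norm one with $f_if_j=0$ for $i\ne j$ and $\E(f_i)<\theta$. We may take $f_i\ge0$. Since $\E(f_i+f_j)=\E(|f_i-f_j|)\le\E(f_i-f_j)$, we have $\E(f_i,f_j)\le0$ for $i\neq j$. Therefore
$$\E\Big(\sum_ia_if_i\Big)\le2\sum_ia_i^2\E(f_i)-\E\Big(\sum_i|a_i|f_i\Big)\le2\theta\sum_ia_i^2 ,$$
and $\lambda_k\le2\theta$.
\end{proof}

\begin{rem}\label{r:cap}\rm
For $E\subset A$, let ${\rm cap}(E,A)$ be the infimum of $\E(f)$ over $f\in\F$ with $f\ge1$ a.e.\ on $E$ and $f=0$ a.e.\ outside $A$. Maz'ya's truncation argument gives
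$$\Lambda(A)\le\inf_{E\subset A,\ 0<m(E)<\infty}\frac{{\rm cap}(E,A)}{m(E)}\le16\Lambda(A).$$
Indeed, the functions $f_n=(|f|-2^n)_+\wedge2^n$, $n\in{\mathbb Z}$, satisfy $\sum_n\E(f_n)\le\E(f)$ by Lemma \ref{l:lip}, while $\|f\|^2\le\sum_n4^{n+2}m(|f|\ge2^{n+1})$. Thus Theorem \ref{T:main} extends the capacity criterion from the bottom of the spectrum to all eigenvalues.
\end{rem}

\subsection{Upper bound for the counting function}

\begin{thm}\label{t:upper}
There is an absolute constant $C\ge1$ such that, for all $\lambda>0$ and $\kappa>0$,
\begin{align}
N(\lambda)&\le C^{1+\kappa}\sup_{t\ge1}t^{-\kappa}M(t\lambda),\label{e:poly}\\
N(\lambda)&\le C\sup_{j=1,2,\dots}e^{-j}M(128j\lambda).\label{e:exp}
\end{align}
\end{thm}

We prepare three results for the proof. For $\theta>0$, let
$$\C(\theta)=\{f\in\F: f\ge0,\ \|f\|=1,\ \E(f)\le\theta\}.$$

\begin{prop}\label{p:pack}
If $M(8\theta)<\infty$, then there is $0\le\varphi\in L^2(X;m)$ such that
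$$\|\varphi\|^2\le900M(8\theta)\qquad\hbox{and}\qquad\langle f,\varphi\rangle\ge1\quad\hbox{for all }f\in\C(\theta).$$
\end{prop}

\begin{proof}
If $\C(\theta)$ is empty, take $\varphi=0$. Otherwise $M:=M(8\theta)\ge1$. Suppose that no such $\varphi$ exists, and put $n=3M$. We claim that there are $f_1,\dots,f_n\in\C(\theta)$ with
\begin{equation}\label{e:greedy}
\langle f_{i+1},f_1+\dots+f_i\rangle<1/16,\qquad1\le i<n.
\end{equation}
Take any $f_1$. If $f_1,\dots,f_i$ have been chosen, then $\|f_1+\dots+f_i\|^2\le9i/8$. So $\varphi=16(f_1+\dots+f_i)$ satisfies $\|\varphi\|^2\le288n\le900M$. By our supposition, $\langle f_{i+1},\varphi\rangle<1$ for some $f_{i+1}\in\C(\theta)$. This proves the claim.

Define $\Phi:\R^n\to\R^n$ by $\Phi_i(a)=(a_i-\max_{j\ne i}a_j)_+$. On each closed cone where the order of the coordinates is fixed, one component of $\Phi$ is the difference of two coordinates and the others vanish. Hence $\Phi$ is $\sqrt2$-Lipschitz. The functions $g_i=\Phi_i(f_1,\dots,f_n)$ satisfy $0\le g_i\le f_i$, the sets $\{g_i>0\}$ are disjoint, and Lemma \ref{l:lip} gives
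$$\sum_i\E(g_i)\le2n\theta .$$
Since $(a-b)_+^2\ge a^2-2ab$ for $a,b\ge0$, it follows from \eqref{e:greedy} that
$$\sum_i\|g_i\|^2\ge n-2\sum_{i\ne j}\langle f_i,f_j\rangle\ge\frac{3n}4 .$$
On the other hand, $\E(g_i)<8\theta\|g_i\|^2$ holds for at most $M$ indices $i$. Therefore
$$\sum_i\|g_i\|^2\le M+\frac1{8\theta}\sum_i\E(g_i)\le\frac n3+\frac n4<\frac{3n}4,$$
a contradiction.
\end{proof}

\begin{rem}\label{r:sp}\rm
Let $B(r)$ be the infimum of $\|\varphi\|^2$ over all $\varphi\ge0$ such that $\|f\|^2\le r\E(f)+\langle|f|,\varphi\rangle^2$ on $\F$. Then
$$\tfrac12M\big(1/(2r)\big)\le B(r)\le900M(8/r).$$
The upper bound follows from Proposition \ref{p:pack}. For the lower bound, note that $\Lambda(A)<1/(2r)$ forces $\int_A\varphi^2\,\d m\ge1/2$. Taking for $\psi$ a convergent series of such functions $\varphi$ and a strictly positive function, we see that \eqref{e:sp} holds for some $\psi$ and $\beta$ if and only if $\Lambda_k\to\infty$.
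\end{rem}

The functions $\varphi$ for different levels are unrelated to each other and to the semigroup. The next lemma replaces them by a single excessive function.

\begin{lem}\label{l:h}
Let $\lambda>0$, and let $(\theta_j)$ and $(v_j)$ be sequences of positive numbers with
$$0<S:=\sum_jv_jM(8\theta_j)^{1/2}<\infty .$$
Put $b_j=v_j^{-2}(1+\theta_j/\lambda)^2$. Then there are a measure $\mu$ on $X$ with $\mu(X)\le(31S)^2$ and a semigroup $(T_t)$ on $L^2(X;\mu)$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] $(T_t)$ is unitarily equivalent to $(e^{-t(H+\lambda)})$, it preserves positivity, and $T_t1\le1$.
\item[{\rm(ii)}] For $u\in L^2(X;\mu)$, the function $y(t)=\|T_tu\|_{L^2(\mu)}^2$ satisfies
\begin{equation}\label{e:ode}
y'(t)\le-2\theta_j\big(y(t)-b_j\|u\|_{L^1(\mu)}^2\big)\qquad\hbox{for all $t>0$ and all $j$}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
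Let $\varphi_j$ be given by Proposition \ref{p:pack} for $\theta=\theta_j$, and take a strictly positive function $\varphi_*$ with $\|\varphi_*\|\le S$. Put
$$G=\lambda(\lambda+H)^{-1},\qquad\varphi=\varphi_*+\sum_jv_j\varphi_j,\qquad h=G\varphi .$$
Then $\|h\|\le31S$. If $0<m(E)<\infty$, then $\langle h,\1_E\rangle=\langle\varphi,G\1_E\rangle>0$, because $G$ is injective and preserves positivity. So $h>0$ a.e. Moreover,
$$e^{-\lambda t}P_th=\lambda\int_t^\infty e^{-\lambda s}P_s\varphi\,\d s\le h .$$
Hence $\mu=h^2m$ and $T_tu=e^{-\lambda t}h^{-1}P_t(hu)$ satisfy (i). By symmetry, $T_t$ is also a contraction on $L^1(\mu)$.

Let $f\in\C(\theta_j)$, let $\sigma$ be its spectral measure for $H$, and write $g(x)=\lambda/(\lambda+x)$. Then $\int x\,\d\sigma\le\theta_j$. Since $g$ is convex and decreasing,
$$\|Gf\|\ge\langle Gf,f\rangle=\int g\,\d\sigma\ge g(\theta_j)$$
and
$$\E(Gf)-\theta_j\|Gf\|^2=\int(x-\theta_j)g(x)^2\,\d\sigma\le g(\theta_j)^2\int(x-\theta_j)\,\d\sigma\le0 .$$
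Thus $Gf/\|Gf\|\in\C(\theta_j)$, and
$$\langle f,h\rangle\ge v_j\langle Gf,\varphi_j\rangle\ge v_j\|Gf\|\ge b_j^{-1/2}.$$
It follows that
\begin{equation}\label{e:sph}
\|f\|^2\le\theta_j^{-1}\E(f)+b_j\langle|f|,h\rangle^2,\qquad f\in\F,
\end{equation}
since either $\E(f)\ge\theta_j\|f\|^2$ or $|f|/\|f\|\in\C(\theta_j)$. Apply \eqref{e:sph} to $f_t=hT_tu$. We have $y(t)=\|f_t\|^2$, $y'(t)\le-2\E(f_t)$ and $\langle|f_t|,h\rangle=\|T_tu\|_{L^1(\mu)}\le\|u\|_{L^1(\mu)}$. This gives \eqref{e:ode}.
\end{proof}

The third result is needed only for \eqref{e:exp}. It is known that a hyperbounded Markov operator has no essential spectrum near $1$, also in quantitative forms; see \cite{Mi15,W14,Gl20}, and \cite{G72} for the multiplicity of the top eigenvalue. We need a count of the eigenvalues above a fixed level that is linear in the total mass.

\begin{prop}\label{p:count}
Let $1<p<2$ and $p-1<s<1$. Let $\mu$ be a finite measure, and let $T$ be a self-adjoint, positivity preserving operator on $L^2(\mu)$ such that $T1\le1$ and, for some $K>0$,
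$$\langle Tu,v\rangle_{L^2(\mu)}\le K\|u\|_{L^p(\mu)}\|v\|_{L^p(\mu)},\qquad 0\le u,v\in L^2(\mu).$$
Then the rank of $\1_{(s,\infty)}(T)$ is at most $C(p,s)K^{p/(2-p)}\mu(X)$.
\end{prop}

The identity on a finite set with counting measure shows that the dependence on $\mu(X)$ is optimal, and the power of $K$ is then forced by scaling.

\begin{proof}
Replacing $\mu$ by $K^{p/(2-p)}\mu$, we may assume that $K=1$. Suppose that $\langle Tu,u\rangle>s\|u\|^2$ for all nonzero $u$ in a space of finite dimension $n$. Approximating a basis by simple functions, we find such a space that consists of functions constant on the cells of a finite partition. So we may assume that $X$ is a finite set with $\mu(x)>0$. We then identify $T$ with a symmetric matrix $T(x,y)\ge0$ and write $T(u,v)=\sum_{x,y}u(x)v(y)T(x,y)$, so that
$$\sum_yT(x,y)\le\mu(x),\qquad T(u,v)\le\|u\|_p\|v\|_p .$$
Norms without further indication refer to $\mu$, and a prime denotes the conjugate exponent. It suffices to find a subspace of codimension at most $C(p,s)\mu(X)$ on which $T(f,f)\le s\|f\|_2^2$.

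Fix $a\in(p,2)$, $s_1>a-1$ and $\varepsilon\in(0,1)$ with $(1+\varepsilon)s_1\le s$. All constants below depend only on $p$ and $s$. By H\"older's inequality, the logarithm of the norm of a nonnegative bilinear form on $L^{p_1}\times L^{p_2}$ is convex in $(1/p_1,1/p_2)$. The norm of $T$ is at most one at $(1,0)$, $(0,1)$ and $(1/p,1/p)$, and $(1/a,1/a)$ is an interior point of the triangle with these vertices. Hence there is $b\in(1,a)$ such that
\begin{equation}\label{e:interp}
T(v,u)\le\|v\|_a\|u\|_a,\qquad T(v,u)\le\|v\|_b\|u\|_a .
\end{equation}

\smallskip
\emph{Step 1: extremal pieces.} Let $Q\neq0$ be a symmetric matrix with $0\le Q\le T$ entrywise. Let
$$\gamma=\gamma(Q)=\max\{Q(u,u):\|u\|_a=1\}\in(0,1],$$
and choose a maximizer $u\ge0$. Put
$$w=u^a,\qquad\pi(x,y)=\gamma^{-1}u(x)u(y)Q(x,y).$$
Then $\pi$ and $w\mu$ are probability measures, and for every function $f$,
$$\pi(f,f)=\gamma^{-1}Q(uf,uf)\le\Big(\int|f|^aw\,\d\mu\Big)^{2/a},$$
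with equality for $f=1$. As in the usual derivation of a spectral gap from hypercontractivity, we insert $1+tf$ and expand at $t=0$. The first order terms show that $w\mu$ is the marginal of $\pi$. The second order terms give
\begin{equation}\label{e:gap}
\pi(f,f)\le(a-1)\int f^2w\,\d\mu+(2-a)\Big(\int fw\,\d\mu\Big)^2 .
\end{equation}
The identity for the marginal implies $\gamma u(x)^{a-1}\mu(x)\le\sum_yT(x,y)u(y)$. By \eqref{e:interp} and duality, $\|u^{a-1}\|_{b'}\le1/\gamma$. In other words,
$$\int w^{1+\delta}\,\d\mu\le\gamma^{-b'},\qquad\hbox{where }\delta=b'/a'-1>0 .$$
Jensen's inequality for $w\mu$ now yields
\begin{equation}\label{e:w}
\|w\|_{1+\eta}\le\gamma^{-b'\eta/\delta},\qquad0<\eta\le\delta .
\end{equation}

\smallskip
\emph{Step 2: decomposition of $T$.} Put $Q_1=T$. If $Q_i\ne0$, let $\gamma_i,w_i,\pi_i$ be the objects of Step 1 for $Q=Q_i$. Let $c_i>0$ be the largest number with $c_i\pi_i\le Q_i$, and set $Q_{i+1}=Q_i-c_i\pi_i$. Each step removes at least one nonzero entry, so the procedure stops. We obtain
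$$T=\sum_ic_i\pi_i,\qquad\sum_ic_iw_i\le1,\qquad\sum_ic_i\le\mu(X).$$
For $k\ge0$, let $I_k=\{i:2^{-k-1}<\gamma_i\le2^{-k}\}$ and
$$T^{(k)}=\sum_{i\in I_k}c_i\pi_i,\qquad\varepsilon_k=\frac{\varepsilon}{(k+1)(k+2)},\qquad\mu_k=\Big(\varepsilon_k+\sum_{i\in I_k}c_iw_i\Big)\mu .$$
Then $\sum_kT^{(k)}=T$ and $\sum_k\mu_k\le(1+\varepsilon)\mu$. Only those $k$ with $I_k\neq\emptyset$ need to be considered.

Let $R_k$ be the self-adjoint operator on $L^2(\mu_k)$ with bilinear form $T^{(k)}$. It preserves positivity, and $R_k1\le1$. Since $T^{(k)}\le Q_{\min I_k}$, for $u,v\ge0$ with $\|u\|_a=\|v\|_a=1$ we have
$$T^{(k)}(u,v)\le\tfrac12T^{(k)}(u+v,u+v)\le2^{1-k}.$$
As $\mu\le\varepsilon_k^{-1}\mu_k$, it follows that
\begin{equation}\label{e:Rk}
\|R_k\|_{L^a(\mu_k)\to L^{a'}(\mu_k)}\le K_k:=2^{1-k}\varepsilon_k^{-2}.
\end{equation}

\smallskip
\emph{Step 3: eigenfunctions of $R_k$.} Let $\rho=a'/a>1$. Interpolating \eqref{e:Rk} with the bound on $L^\infty$, we see that $R_k$ maps $L^t(\mu_k)$ to $L^{\rho t}(\mu_k)$ with norm at most $K_k^{a/t}$ for $t\ge a$. Fix an integer $l\ge1$ so large that $q=2\rho^l$ and $\eta=1/(q-1)$ satisfy $\eta\le\delta$ and $b'\eta/\delta\le1/4$. The number $e_l=\sum_{i=0}^{l-1}a/(2\rho^i)$ lies in $[1/2,l]$, and so
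$$\|R_k^l\|_{L^2(\mu_k)\to L^q(\mu_k)}\le K_k^{e_l}\le2^{l-k/2}\varepsilon_k^{-2l}.$$
Let $V_k$ be the span of the eigenfunctions of $R_k$ with eigenvalues larger than $s_1$. If $f\in V_k$ has norm one in $L^2(\mu_k)$, then $f=R_k^lf'$ with $\|f'\|_{L^2(\mu_k)}\le s_1^{-l}$. Hence
$$\|f\|_q\le s_1^{-l}2^{l-k/2}\varepsilon_k^{-2l-1}.$$
For $i\in I_k$, \eqref{e:w} gives $\|w_i\|_{q'}=\|w_i\|_{1+\eta}\le2^{(k+1)/4}$. Since $\varepsilon_k^{-1}$ grows only polynomially in $k$, we conclude that
\begin{equation}\label{e:unif}
\Big|\int fw_i\,\d\mu\Big|\le s_1^{-l}2^{l+1}2^{-k/4}\varepsilon_k^{-2l-1}\le C_1,\qquad i\in I_k,
\end{equation}
where $C_1$ does not depend on $k$.

\smallskip
\emph{Step 4: counting.} Let $f_1,\dots,f_n$ be an orthonormal basis of $V_k$ in $L^2(\mu_k)$. By \eqref{e:unif}, $\sum_j(\int f_jw_i\,\d\mu)^2\le C_1^2$ for $i\in I_k$. So \eqref{e:gap} gives
$$s_1n\le\sum_{j=1}^n\sum_{i\in I_k}c_i\pi_i(f_j,f_j)\le(a-1)n+C_1^2\sum_{i\in I_k}c_i .$$
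Summing over $k$, we get $\sum_k\dim V_k\le C_1^2\mu(X)/(s_1-a+1)$. If $f$ is orthogonal to $V_k$ in $L^2(\mu_k)$ for every $k$, then
$$T(f,f)=\sum_kT^{(k)}(f,f)\le s_1\sum_k\|f\|^2_{L^2(\mu_k)}\le s\|f\|_2^2 .$$
These functions form the required subspace.
\end{proof}

We can now give the

\begin{proof}[Proof of Theorem {\rm\ref{t:upper}}]
We may assume that the right hand sides are finite and that $N(\lambda)\ge1$. Then $M(\lambda)\ge1$, because $\Lambda_1=\lambda_1$. For the semigroup of Lemma \ref{l:h} and any $t>0$, $N(\lambda)$ is the dimension of the range $V$ of $\1_{(e^{-2\lambda t},\infty)}(T_t)$. Norms in this proof refer to $\mu$.

We first prove \eqref{e:poly}. Let $K=\sup_{t\ge1}t^{-\kappa}M(t\lambda)$ and $n=\kappa+4$. Apply Lemma \ref{l:h} with
$$\theta_j=2^j\lambda,\qquad v_j=2^{-j(1+\kappa/2)},\qquad j\ge0 .$$
Then $S\le2(8^\kappa K)^{1/2}$ and $b_j\le4\cdot2^{jn}$. Let $\|u\|_1\le1$. By \eqref{e:ode}, $y'\le-2^j\lambda y$ as long as $y\ge8\cdot2^{jn}$. So the nonincreasing function $y$ spends time at most $2^{-j}n\lambda^{-1}\log2$ between the levels $8\cdot2^{(j+1)n}$ and $8\cdot2^{jn}$. Consequently $y(t)\le8$ at $t=2n\lambda^{-1}\log2$, and by duality $\|T_t\|_{2\to\infty}^2\le8$.

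Every $v\in V$ therefore satisfies $\|v\|_\infty^2\le8e^{4\lambda t}\|v\|_2^2$. For a finite orthonormal family $(u_i)$ in $V$, this implies $\sum_iu_i^2\le8e^{4\lambda t}$ a.e. Integrating, we obtain
$$N(\lambda)\le8\cdot2^{8n}\mu(X)\le C^{1+\kappa}K .$$

We next prove \eqref{e:exp}. Let $K=\sup_{j\ge1}e^{-j}M(128j\lambda)$, and apply Lemma \ref{l:h} with
$$\theta_j=16j\lambda,\qquad v_j=e^{-j},\qquad j\ge1 .$$
Then $S\le2K^{1/2}$ and $b_j\le289e^{4j}$. Put $t=1/(8\lambda)$. Integrating \eqref{e:ode} with $u=\1_A$, we get
$$\|T_t\1_A\|_2^2\le\mu(A)\big(e^{-4j}+289e^{4j}\mu(A)\big),\qquad j\ge1 .$$
If $0<\mu(A)\le1$, we choose $j$ with $e^{-4j}<\mu(A)^{1/2}\le e^{-4(j-1)}$. If $\mu(A)>1$, we use that $T_t$ is a contraction. In both cases
$$\|T_t\1_A\|_2\le C_2\min\{\mu(A)^{1/2},\mu(A)^{3/4}\}$$
with an absolute constant $C_2$. If $u\ge0$ and $\|u\|_{3/2}=1$, then $\mu(u>r)\le r^{-3/2}$, and so
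$$\|T_tu\|_2\le\int_0^\infty\|T_t\1_{\{u>r\}}\|_2\,\d r\le C_2\int_0^\infty\min\{r^{-3/4},r^{-9/8}\}\,\d r=12C_2 .$$
Thus $T=T_{2t}$ satisfies the hypotheses of Proposition \ref{p:count} with $p=3/2$ and with the constant $(12C_2)^2$. The rank of $\1_{(s,\infty)}(T)$ equals $N(\lambda)$ for $s=e^{-4\lambda t}=e^{-1/2}$, and $e^{-1/2}>1/2=p-1$. Hence $N(\lambda)$ is at most an absolute constant times $\mu(X)\le62^2K$.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:stable} and further examples}\label{s:proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:main}}]
Let $C$ be the constant of Theorem \ref{t:upper}. The upper bound in (i) and the lower bound in (ii) follow from Theorem \ref{t:lower}.

(i) Let $\lambda>\lambda_k$, so that $N(\lambda)\ge k$. By \eqref{e:exp}, there is $j\ge1$ with $M(128j\lambda)\ge e^jk/(2C)$. The integer $l=\lceil e^jk/(2C)\rceil$ satisfies $l\ge k/(2C)$ and
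$$\Lambda_l<128j\lambda\le128\lambda\log(2Cl/k)\le C'\lambda\log(2+l/k)$$
with an absolute constant $C'$. Now let $\lambda\downarrow\lambda_k$.

(ii) Replacing $\E$ by $\E+\langle\cdot,\cdot\rangle$ increases $\lambda_k$ and $\Lambda_k$ by one. So it suffices to bound $\sum_k\lambda_k^{-\tau}$ when $\lambda_1>0$. By \eqref{e:poly} with $\kappa=2\tau$,
$$N(\lambda)\le C^{1+2\tau}\sum_k\min\{1,(\lambda/\Lambda_k)^{2\tau}\}.$$
Integrating against $\tau\lambda^{-\tau-1}\,\d\lambda$ over $(0,\infty)$ gives $\sum_k\lambda_k^{-\tau}\le2C^{1+2\tau}\sum_k\Lambda_k^{-\tau}$.

(iii) Let $D$ be the doubling constant and $\kappa=1+\log_2D$. Suppose first that $M$ is doubling. For large $\lambda$ we have $M(t\lambda)\le Dt^\kappa M(\lambda)$ for all $t\ge1$. Hence
$$D^{-1}M(\lambda)\le M(\lambda/2)\le N(\lambda)\le C^{1+\kappa}DM(\lambda).$$
Suppose next that $N$ is doubling. For large $\lambda$ we have $M(\lambda)\le N(2\lambda)\le DN(\lambda)$, and
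$$t^{-\kappa}M(t\lambda)\le t^{-\kappa}N(2t\lambda)\le D^2t^{-1}N(\lambda),\qquad t\ge1 .$$
With $t_0=2C^{1+\kappa}D^2$, \eqref{e:poly} gives
$$N(\lambda)\le\max\{C^{1+\kappa}M(t_0\lambda),\ N(\lambda)/2\}.$$
Since $N(\lambda)<\infty$, we obtain $N(\lambda)\le C^{1+\kappa}M(t_0\lambda)$. Finally, $N(t_0\lambda)\le Dt_0^\kappa N(\lambda)$, so that $N(t_0\lambda)\le Dt_0^\kappa C^{1+\kappa}M(t_0\lambda)$ for all large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:stable}}]
The constants $c_i$ depend only on $d$ and $\alpha$. For $\theta>0$, define a measure $\sigma_\theta$ by
$$\sigma_\theta(A)=\int_A\max\{(\theta/U)^{d/\alpha},(\theta/U)^{d/2}\}\,\d x .$$
Let $f\in\F$ vanish outside a set $A$ with $\sigma_\theta(A)\le1$, and put
$$g(x)^2=\int_{|z|<1}\frac{(f(x+z)-f(x))^2}{|z|^{d+\alpha}}\,\d z,\qquad\hbox{so that}\qquad\int Ug^2\,\d x\le\E(f).$$
Fix $0\le\chi\in C_c^\infty(B(0,1))$ with integral one, and let $f_r(x)=\int f(x+rz)\chi(z)\,\d z$. By the Cauchy-Schwarz inequality, for $0<r\le1$,
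$$|f(x)-f_r(x)|^2\le c_1r^\alpha g(x)^2,\qquad f_r(x)^2\le c_1r^{-d}\|f\|^2 .$$
Where $U(x)<\theta$, we use both bounds with $r=(U(x)/\theta)^{1/\alpha}$. Where $U(x)\ge\theta$, we use the first one with $r=1$. Integration over $A$ gives
\begin{equation}\label{e:split}
\|f\|^2\le2c_1\theta^{-1}\E(f)+2c_1\sigma_\theta(A)\|f\|^2+2\int_Af_1^2\,\d x .
\end{equation}
To estimate the last term, note that $\|f_1\|\le\|f\|$ and
\begin{equation}\label{e:grad}
|\nabla f_1(x)|\le c_2\int_{|z|<1}|f(x+z)-f(x)|\,\d z .
\end{equation}

Let $d\ge2$ and $s=2d/(d+2)\in[1,2)$. The difference $f(x+z)-f(x)$ vanishes unless $x$ or $x+z$ lies in $A$. By \eqref{e:grad}, symmetry and H\"older's inequality,
\begin{align*}
\int|\nabla f_1|^s\,\d x&\le c_3\int_A\int_{|z|<1}|f(x+z)-f(x)|^s\,\d z\,\d x\\
&\le c_4\int_Ag^s\,\d x\le c_4\,\E(f)^{s/2}\Big(\int_AU^{-d/2}\,\d x\Big)^{s/d}.
\end{align*}
The Sobolev inequality $\|f_1\|_2\le c_5\|\nabla f_1\|_s$ then gives $\|f_1\|^2\le c_6\theta^{-1}\E(f)$.

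Let $d=1$. Then $f_1\in H^1(\R)$, and $|f_1'|\le c_7g$ by \eqref{e:grad}. Since $U$ is nondecreasing in $|x|$,
$$f_1(x)^2\le2\int_{|y|\ge|x|}|f_1f_1'|\,\d y\le2c_7U(x)^{-1/2}\|f\|\,\E(f)^{1/2}.$$
Hence $\int_Af_1^2\,\d x\le c_7\sigma_\theta(A)(\|f\|^2+\theta^{-1}\E(f))$.

In both cases, \eqref{e:split} yields $\|f\|^2\le c_8\theta^{-1}\E(f)+c_8\sigma_\theta(A)\|f\|^2$ with $c_8\ge1$. So every set with $\Lambda(A)<\theta/(2c_8)$ has $\sigma_\theta(A)>1/(2c_8)$, and therefore
$$M\big(\theta/(2c_8)\big)\le2c_8\,\sigma_\theta(\R^d).$$
Since $\sigma_{t\theta}\le t^{d/\alpha}\sigma_\theta$ for $t\ge1$, \eqref{e:clr} follows from \eqref{e:poly} with $\kappa=d/\alpha$.

Now let $W$ be given by \eqref{e:model} with $p>2$, and allow the constants to depend on $p$ and $q$. Taking $U=(1+|x|)^p$ in \eqref{e:clr}, we get $N(\lambda)\le c_9\max\{\lambda^{d/\alpha},\lambda^{d/2}\}$. Thus $\lambda_k\ge c_{10}k^{\alpha/d}$. For the converse, let $B(x_0,r)\subset B(0,1)$ and $f=\chi((\cdot-x_0)/r)$. As $q<\alpha$,
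$$\E(f)\le c_{11}\int_{B(x_0,r)}\int_{\R^d}\Big(1\wedge\frac{|x-y|^2}{r^2}\Big)\frac{W(x,y)}{|x-y|^{d+\alpha}}\,\d y\,\d x\le c_{12}r^{-\alpha}\|f\|^2 .$$
The unit ball contains $k$ disjoint balls of radius $r\asymp k^{-1/d}$. Hence $\lambda_k\le2\Lambda_k\le c_{13}k^{\alpha/d}$.
\end{proof}

The first example concerns degenerate kernels that need not dominate any L\'evy measure.

\begin{exam}\label{ex:cone}\rm
Let $\E(f)=\iint(f(x)-f(y))^2J(x,y)\,\d x\,\d y$ on the domain $\F$ of any Dirichlet form of this type on $L^2(\R^d;\d x)$. For $\theta>0$, let $V_\theta>0$ be a Borel function such that
$$\int_{E^c}J(x,y)\,\d y\ge\theta\qquad\hbox{whenever }|E|<V_\theta(x).$$
We claim that
\begin{equation}\label{e:rearr}
M(\theta/8)\le8\int_{\R^d}\frac{\d x}{V_\theta(x)} .
\end{equation}
Let $0\le f\in\F$ have norm one and vanish outside $A$. If $f(x)^2>4/V_\theta(x)$, then $E=\{f>f(x)/2\}$ has measure less than $V_\theta(x)$, and so $\int(f(x)-f(y))^2J(x,y)\,\d y\ge\theta f(x)^2/4$. Hence
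$$1\le4\theta^{-1}\E(f)+4\int_AV_\theta^{-1}\,\d x .$$
Thus $\Lambda(A)<\theta/8$ implies $\int_AV_\theta^{-1}\,\d x\ge1/8$, which proves \eqref{e:rearr}.

For instance, suppose that $J(x,y)\ge U(x)|x-y|^{-d-\alpha}$ whenever $y-x$ lies in a cone $\Gamma(x)$, where $U>0$ and $\omega(x)=|\Gamma(x)\cap B(0,1)|>0$ are Borel functions. The cones may rotate and shrink arbitrarily with $x$. Given $V>0$, choose $r$ with $\omega(x)r^d=2V$. If $|E|<V$, then $\int_{E^c}J(x,y)\,\d y\ge U(x)Vr^{-d-\alpha}$. So we may take $V_\theta=c(d,\alpha)(U/\theta)^{d/\alpha}\omega^{1+d/\alpha}$, and \eqref{e:poly} gives
$$N(\lambda)\le C(d,\alpha)\,\lambda^{d/\alpha}\int_{\R^d}U(x)^{-d/\alpha}\omega(x)^{-1-d/\alpha}\,\d x .$$
\end{exam}

The second example has a singular kernel and shows that Theorem \ref{T:main}(i) is sharp.

\begin{exam}\label{ex:lac}\rm
Let $d=1$, $p>2$ and $W(x,y)=(1+|x|)^p+(1+|y|)^p$. Write $\Delta_nf(x)=f(x+2^{-n})-f(x)$, and let $(\E,\F)$ be the closure of
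$$\E(f)=\sum_{n\ge1}\int_\R(\Delta_nf(x))^2\,W(x,x+2^{-n})\,\d x,\qquad f\in C_c^\infty(\R).$$
We show that
\begin{equation}\label{e:lac}
\sup_k\lambda_k<\infty\qquad\hbox{and}\qquad\liminf_{k\to\infty}\frac{\Lambda_k}{\log k}\ge\frac12 .
\end{equation}

Fix $0\ne g\in C_c^\infty(\R)$ and put $f_l(x)=g(x)\sin(2^{l+1}\pi x)$. Then $|\Delta_nf_l|\le c_12^{-n}$ for $n\le l$, and $|\Delta_nf_l|\le c_12^{l-n}$ for $n>l$. So $\E(f_l)$ is bounded, while $f_l\to0$ weakly and $\|f_l\|^2\to\|g\|^2/2$. Hence $\F$ is not compactly embedded in $L^2(\R;\d x)$, which is the first assertion.

For $f\in C_c^\infty(\R)$ and $x\ge1$, we have $f(x)=-\sum_{i\ge0}\Delta_1f(x+i/2)$, and therefore
$$f(x)^2\le c_2x^{1-p}\sum_{i\ge0}(x+i/2)^p(\Delta_1f(x+i/2))^2 .$$
Integrate over $[s,s+1/2)$ and sum over $s=R,R+1/2,\dots$. Treating the negative half-line in the same way, we obtain
\begin{equation}\label{e:tail}
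\int_{|x|\ge R}f^2\,\d x\le c_3R^{2-p}\E(f),\qquad R\ge1,\ f\in\F .
\end{equation}
On an interval $I=[i,i+1)$ with $i\in{\mathbb Z}$, the binary digits of $x$ are independent, and changing the $n$-th digit moves $x$ by $\pm2^{-n}$. The logarithmic Sobolev inequality on the discrete cube \cite{G75} thus gives
$$\int_If^2\log\frac{f^2}{\int_If^2\,\d x}\,\d x\le\sum_{n\ge1}\int_I(\Delta_nf)^2\,\d x .$$
If $f$ vanishes outside $A$, then by Jensen's inequality the left hand side is at least $\log(1/|A\cap I|)\int_If^2\,\d x$.

Now let $\lambda\ge1$ and $R=\lceil(2c_3\lambda)^{1/(p-2)}\rceil$. If $\Lambda(A)<\lambda$, take $f$ vanishing outside $A$ with $\|f\|=1$ and $\E(f)<\lambda$. By \eqref{e:tail}, $\int_{-R}^Rf^2\,\d x\ge1/2$. Summing the last estimate over $I\subset[-R,R)$, we find $|A\cap[-R,R)|\ge e^{-2\lambda}$. Therefore $M(\lambda)\le2Re^{2\lambda}$, and the second assertion in \eqref{e:lac} follows.

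Suppose that Theorem \ref{T:main}(i) held with $\log(2+t)$ replaced by a positive nondecreasing function of order $o(\log t)$. Then \eqref{e:lac} would give both $\lambda_k\to\infty$ and $\sup_k\lambda_k<\infty$, which is impossible. By Remark \ref{r:sp}, this form also satisfies the essential super Poincar\'e inequality \eqref{e:sp}, although its semigroup is not compact.
\end{exam}

\begin{thebibliography}{99}

\bibitem{BBGM12} D. Bakry, F. Bolley, I. Gentil and P. Maheux, Weighted Nash inequalities, \emph{Rev. Mat. Iberoam.} {\bf 28} (2012), 879--906.

\bibitem{D85} E. B. Davies, $L^1$ properties of second order elliptic operators, \emph{Bull. London Math. Soc.} {\bf 17} (1985), 417--436.

\bibitem{F83} C. Fefferman, The uncertainty principle, \emph{Bull. Amer. Math. Soc.} {\bf 9} (1983), 129--206.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, Berlin, 2011.

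\bibitem{FU03} M. Fukushima and T. Uemura, Capacitary bounds of measures and ultracontractivity of time changed processes, \emph{J. Math. Pures Appl.} {\bf 82} (2003), 553--572.

\bibitem{Gl20} J. Gl\"uck, Spectral gaps for hyperbounded operators, \emph{Adv. Math.} {\bf 362} (2020); arXiv:1802.09422.

\bibitem{GNY04} A. Grigor'yan, Y. Netrusov and S.-T. Yau, Eigenvalues of elliptic operators and geometric applications, \emph{Surv. Differ. Geom.} {\bf 9} (2004), 147--217.

\bibitem{G72} L. Gross, Existence and uniqueness of physical ground states, \emph{J. Funct. Anal.} {\bf 10} (1972), 52--109.

\bibitem{G75} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} {\bf 97} (1975), 1061--1083.

\bibitem{HHT09} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini, Nodal domains and spectral minimal partitions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 26} (2009), 101--138.

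\bibitem{LOT14} J. R. Lee, S. Oveis Gharan and L. Trevisan, Multiway spectral partitioning and higher-order Cheeger inequalities, \emph{J. ACM} {\bf 61} (2014), Art.~37.

\bibitem{LRTV12} A. Louis, P. Raghavendra, P. Tetali and S. Vempala, Many sparse cuts via higher eigenvalues, \emph{Proc. 44th ACM Symposium on Theory of Computing} (2012), 1131--1140.

\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{Mi08} L. Miclo, On eigenfunctions of Markov processes on trees, \emph{Probab. Theory Related Fields} {\bf 142} (2008), 561--594.

\bibitem{Mi15} L. Miclo, On hyperboundedness and spectrum of Markov operators, \emph{Invent. Math.} {\bf 200} (2015), 311--343.

\bibitem{N58} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} {\bf 80} (1958), 931--954.

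\bibitem{S25} Y. Shiozawa, Volume growth, big jump, and essential spectrum for regular Dirichlet forms, arXiv:2503.22899.

\bibitem{SW} Y. Shiozawa and J. Wang, Compactness of semigroups generated by symmetric non-local Dirichlet forms with unbounded coefficients, arXiv:2005.05590.

\bibitem{W02} F.-Y. Wang, Functional inequalities and spectrum estimates: the infinite measure case, \emph{J. Funct. Anal.} {\bf 194} (2002), 288--310.

\bibitem{W05} F.-Y. Wang, \emph{Functional Inequalities, Markov Semigroups and Spectral Theory}, Science Press, Beijing, 2005.

\bibitem{W14} F.-Y. Wang, Criteria of spectral gap for Markov operators, \emph{J. Funct. Anal.} {\bf 266} (2014), 2137--2152.

\end{thebibliography}

\end{document}
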